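\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Graph-directed Bedford--McMullen carpets]{Assouad and lower dimensions of graph-directed Bedford--McMullen carpets: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the formula of Qiu, Wang and Wang for the Assouad dimension of a graph-directed Bedford--McMullen carpet. Their formula for the lower dimension, as stated in the arXiv version of their paper, fails for a graph with two vertices. We correct it, and the same proof gives the corrected formula. Neither irreducibility nor a separation condition is assumed.
\end{abstract}

\maketitle

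\section{Introduction}

The carpets of Bedford \cite{B84} and McMullen \cite{Mc84} are the simplest self-affine sets on which the usual notions of dimension disagree. Mackay \cite{M11} found their Assouad dimension and Fraser \cite{F14} their lower dimension; see \cite{F21} for an account. For the graph-directed version of the construction, the Hausdorff and box dimensions were studied by Kenyon and Peres \cite{KP96} and by Fraser and Jurga \cite{FJ}. More recently, Qiu, Wang and Wang \cite[Theorem 1.1]{QWW} gave formulas for the Assouad and lower dimensions. That theorem is the subject of this note. All references to \cite{QWW} are to the arXiv version of November 2024; we have not compared its definitions with those of the journal version.

\medskip

Fix integers $n>m\geq2$ and put $\Sigma_X=\{0,\dots,n-1\}$, $\Sigma_Y=\{0,\dots,m-1\}$. Let $G=(V,E)$ be a finite directed multigraph in which some edge leaves every vertex. An edge $e$ runs from $i(e)$ to $t(e)$ and carries a \emph{label} $(x_e,y_e)\in\Sigma_X\times\Sigma_Y$, which determines the map
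$$\psi_e(\xi_1,\xi_2)=\Big(\frac{\xi_1+x_e}{n},\frac{\xi_2+y_e}{m}\Big).$$
The equations
$$X_v=\bigcup_{e:\,i(e)=v}\psi_e(X_{t(e)}),\qquad v\in V,$$
have one solution in nonempty compact subsets of $[0,1]^2$, and $X=\bigcup_{v\in V}X_v$ is called a \emph{graph-directed Bedford--McMullen carpet}. We write $\pi(\xi_1,\xi_2)=\xi_2$.

In \cite{QWW}, weighted counts of the rectangles in a row are used to define sequences $\alpha_k$ and $\beta_k$, and it is asserted that
$$\dim_AX=\frac{\log\alpha}{\log n},\qquad \dim_LX=\frac{\log\beta}{\log n},$$
where $\alpha=\lim\alpha_k^{1/k}$ and $\beta=\liminf\beta_k^{1/k}$. We prove the first formula in full generality. The second is false as stated, and we prove it with $\beta_k$ replaced by a number $\beta_k^*$ which also takes account of the rows touching a given row. All three sequences are defined in Subsection \ref{numbers}.

\begin{theorem}\label{main}
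For every graph-directed Bedford--McMullen carpet $X$, the limits $\alpha=\lim_{k\to\infty}\alpha_k^{1/k}$ and $\beta^*=\lim_{k\to\infty}(\beta_k^*)^{1/k}$ exist, and
$$\dim_AX=\frac{\log\alpha}{\log n},\qquad \dim_LX=\frac{\log\beta^*}{\log n}.$$
\end{theorem}

The proof in \cite{QWW} estimates covering numbers for all pairs of scales $r<R$. There are two regimes, depending on how far apart the scales are. For the Assouad dimension, the regime of distant scales needs an auxiliary growth rate, which is compared with $\alpha$ through a separate argument involving $\dim_BX$. We instead fix $R/r$ and let $R\to0$ first. This loses nothing, since an estimate at one ratio can be iterated (Lemma \ref{ratio}), and distant scales then never occur. A single count (Lemma \ref{count}) gives the upper and lower bounds for both dimensions, together with the existence of both limits. The results of \cite{DN04,FJ} used in \cite{QWW} are not needed.

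The ingredients have precedents. Iteration of local counts is familiar from work on Furstenberg's microsets \cite{Fu08}; see \cite[Lemma 3.12 and Proposition 3.13]{KR16} for the Assouad dimension, and \cite[Section 3]{FHKY} and \cite{BEK} for the lower dimension. Approximate squares go back to \cite{B84,Mc84}, and our count is a version of the one made for nearby scales in \cite[Lemma 3.2, Case (i)]{QWW}. The definition of $\beta_k^*$ borrows the idea of neighbourhood types from \cite{NW01,DN04}.

\medskip

Our second result compares $\beta$ with $\beta^*$; it plays no part in the proof of Theorem \ref{main}. The \emph{rectangular open set condition} (ROSC) means that distinct edges leaving the same vertex have distinct labels.

\begin{theorem}\label{compare}
\textup{(i)} There is a carpet with $G$ irreducible, satisfying ROSC, for which $\dim_LX>\log\beta/\log n$.

\textup{(ii)} There is a carpet satisfying ROSC for which $\dim_LX<\log\beta/\log n$.

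\textup{(iii)} Suppose that $G$ is irreducible, ROSC holds and $\lambda=\dim_B\pi(X)>0$. Then $n^\lambda\leq\beta\leq\beta^*$. If $\beta\neq n^\lambda$, then $\beta=\beta^*$, so that $\dim_LX=\log\beta/\log n$.
\end{theorem}

Section \ref{prelim} contains the definitions and the two lemmas mentioned above. The two halves of Theorem \ref{main} are deduced in Sections \ref{assouad} and \ref{lower}, and Theorem \ref{compare} is proved in Section \ref{comparison}.

\section{Preliminary}\label{prelim}

\subsection{Notations and background}

Let $E^j$ be the set of paths of length $j$ in $G$. A path $w=w_1\cdots w_j$ has length $|w|=j$, endpoints $i(w)$ and $t(w)$, digit words $x_w\in\Sigma_X^j$ and $y_w\in\Sigma_Y^j$, and map $\psi_w=\psi_{w_1}\circ\cdots\circ\psi_{w_j}$. Its \emph{rectangle} is $\psi_w([0,1]^2)$. For $y\in\Sigma_Y^h$, let $I_y$ be the closed interval of length $m^{-h}$ with left endpoint $\sum_{l=1}^hy_lm^{-l}$.

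\begin{lemma}\label{proj}
For each $v\in V$ the dimension $\lambda_v=\dim_B\pi(X_v)$ exists, and
\begin{equation}\label{lambda}
\lambda_v=\max_{e:\,i(e)=v}\lambda_{t(e)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $L_k$ be the set of words $y_w$ with $w\in E^k$ and $i(w)=v$. Define $L'_k$ in the same way, but allow $w$ to start also at any vertex reachable from $v$. The sequence $\#L'_k$ is submultiplicative, and $\#L_k\leq\#L'_k\leq\#V\cdot\#L_{k+\#V}$. Hence $\frac1k\log\#L_k$ converges. The intervals $I_y$, $y\in L_k$, cover $\pi(X_v)$ and all meet it, so $\lambda_v$ exists. Finally, $\pi(X_v)$ is a finite union of similar copies of the sets $\pi(X_{t(e)})$ with $i(e)=v$, which gives \eqref{lambda}.
\end{proof}

We use the maximum norm and closed balls. For a bounded subset $A$ of the line or the plane, let $N_j(A)$ be the largest number of points of $A$ with mutual distances greater than $n^{-j}$. It is nondecreasing in $j$ and $A$, and subadditive in $A$. By Lemma \ref{proj},
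\begin{equation}\label{box}
N_k(\pi(X_v))=n^{k\lambda_v+o(k)}.
\end{equation}

For $z\in X$ put $B_j(z)=X\cap B(z,n^{-j})$. In this notation, $\dim_AX$ is the infimum, and $\dim_LX$ the supremum, of the numbers $s\geq0$ for which there is $C>0$ with
$$N_{j+k}(B_j(z))\leq Cn^{ks},\qquad\text{respectively}\qquad N_{j+k}(B_j(z))\geq Cn^{ks},$$
for all $z\in X$ and $j,k\geq0$. It is enough to check these inequalities for $j\geq j_0$, with any fixed $j_0$. Indeed, for $j<j_0$ the set $B_j(z)$ contains $B_{j_0}(z)$ and is covered by boundedly many sets $B_{j_0}(z')$.

The next lemma is valid for any nonempty bounded planar set $X$.

\begin{lemma}\label{ratio}
Let
$$a_k=\limsup_{j\to\infty}\max_{z\in X}N_{j+k}(B_j(z)),\qquad b_k=\liminf_{j\to\infty}\min_{z\in X}N_{j+k}(B_j(z)).$$
Then $\frac1k\log_na_k\to\dim_AX$ and $\frac1k\log_nb_k\to\dim_LX$.
\end{lemma}

\begin{proof}
The definitions give $\limsup\frac1k\log_na_k\leq\dim_AX$ and $\liminf\frac1k\log_nb_k\geq\dim_LX$. Now fix $k\geq1$. The counts are bounded integers, so there is $j_0$ such that $b_k\leq N_{j+k}(B_j(z))\leq a_k$ for all $z\in X$ and $j\geq j_0$. Consider only such $j$.

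A largest separated subset of $B_j(z)$ yields a cover of $B_j(z)$ by at most $a_k$ sets $B_{j+k}(z')$. Iterating $l$ times, and using that $N_i(B_i(z'))\leq4$ for every $i$, we get $N_{j+lk}(B_j(z))\leq4a_k^l$.

Next, $B_{j+1}(z)$ contains $b_k$ points $z'$ with mutual distances greater than $n^{-j-k-1}$. Since $n\geq3$, the corresponding sets $B_{j+k+2}(z')$ lie in $B_j(z)$ and are more than $n^{-j-k-2}$ apart. Iterating $l$ times gives $N_{j+l(k+2)}(B_j(z))\geq b_k^l$.

As $N_i$ is monotone in $i$, these two bounds imply
$$\dim_AX\leq\frac{\log_na_k}{k},\qquad \dim_LX\geq\frac{\log_nb_k}{k+2}.$$
Let $k\to\infty$.
\end{proof}

\subsection{Three numbers $\alpha$, $\beta$ and $\beta^*$}\label{numbers}

Call $(v,y)$ a \emph{row} if $y=y_u$ for some path $u$ starting at $v$. For $v\in V$, $x\in\Sigma_X^k$ and $y\in\Sigma_Y^h$ with $h\geq k$, put
$$T(v,x,y)=\{t(u):u\in E^h,\ i(u)=v,\ y_u=y,\ x_u\text{ begins with }x\},$$
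and define the weight
$$R_k(v,y)=\sum_{x\in\Sigma_X^k}\ \max_{v'\in T(v,x,y)}n^{k\lambda_{v'}},$$
where an empty maximum is $0$. Thus $R_k(v,y)>0$ exactly when $(v,y)$ is a row. For each $k$, the function $R_k$ takes finitely many values. By \eqref{lambda}, $\lambda_v$ cannot increase along a path, so
\begin{equation}\label{mono}
R_k(v,yy')\leq R_k(v,y)\qquad\text{whenever }|y|\geq k.
\end{equation}

Let $\tilde V=\{t(w):|w|\geq\#V\}$ and $t([w])=\{t(w'):\psi_{w'}=\psi_w\}$. The sequences of \cite[Subsection 2.2]{QWW} are
\begin{align*}
\alpha_k&=\max_{v\in\tilde V}\ \max_{y\in\Sigma_Y^k}R_k(v,y),\\
\beta_k&=\min_{|w|\geq\#V}\ \max_{v\in t([w])}\ \min\{R_k^+(v,y):|y|\geq k,\ R_k^+(v,y)>0\}.
\end{align*}
Here $R_k^+$ is defined like $R_k$, except that vertices $v'$ with $\lambda_{v'}=0$ are omitted.

\begin{remark}\label{open}
The exponents $\max\lambda_{v'}$ are called $\eta$ and $\theta$ in \cite{QWW}. They are introduced there as dimensions of projections of the parts of $X_v$ in certain open rectangles, and are at once identified with these maxima, which are what the proofs use. The two descriptions can differ when pieces of the carpet lie on grid lines, and then the maxima must be used: for $X=\{0\}\times[0,1]$ all the open rectangles miss $X$. Theorem \ref{compare}(i) holds under either description.
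\end{remark}

To define $\beta_k^*$ we record the neighbours of a rectangle. For $w\in E^j$ write $I_{y_w}=m^{-j}[q_w,q_w+1]$, and let
$$P(w)=\{(t(u),q_u-q_w):u\in E^j,\text{ the rectangles of $u$ and $w$ meet}\}.$$
This is a subset of $V\times\{-1,0,1\}$ containing $(t(w),0)$. The pair $(t(w),P(w))$ is the \emph{type} of $w$. Let $\mathcal T$ be the set of types that occur for arbitrarily long paths. There are finitely many types, so every sufficiently long path has its type in $\mathcal T$.

For a type $(v,P)$ and a row $(v,y)$ with $|y|\geq k$, the largest weight of a row touching it is
$$M_k(P,y)=\max\{R_k(v',y'):(v',\delta)\in P,\ |y'|=|y|,\ (I_{y'}+\delta)\cap I_y\neq\emptyset\}.$$
Note that $M_k(P,y)\geq R_k(v,y)$. We set
$$\beta_k^*=\min\{M_k(P,y):(v,P)\in\mathcal T,\ (v,y)\text{ is a row},\ |y|\geq k\}.$$

\subsection{Approximate squares}

Let $h(j)$ be the least integer with $m^{j+h(j)}\geq n^j$. Then $h(j)\to\infty$, and
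\begin{equation}\label{height}
n^{-j-1}<m^{-j-h(j)}\leq n^{-j}.
\end{equation}
A \emph{cell} of level $j$ is a pair $(w,y)\in E^j\times\Sigma_Y^{h(j)}$ such that $(t(w),y)$ is a row. Its \emph{approximate square} is $Q(w,y)=\psi_w([0,1]\times I_y)$, and its \emph{piece} is
$$X(w,y)=\bigcup_{u:\ i(u)=t(w),\ y_u=y}\psi_{wu}(X_{t(u)})\subseteq Q(w,y).$$
The pieces of level $j$ are nonempty and their union is $X$.

\begin{lemma}\label{count}
There are constants $c_k=n^{o(k)}$ with the following property. If $h(j)\geq k$, $(w,y)$ is a cell of level $j$ and $z\in X(w,y)$, then
$$c_k^{-1}N_{j+k}(B_{j+1}(z))\leq M_k(P(w),y)\leq c_kN_{j+k}(B_{j-1}(z)).$$
\end{lemma}

\begin{proof}
Write $X(w,y)=\bigcup_{x\in\Sigma_X^k}Z_x$, by grouping the paths $u$ according to the first $k$ digits $x$ of $x_u$. The sets $Z_x$ lie in distinct vertical grid strips of width $n^{-j-k}$. Subadditivity, and keeping only every third strip, give
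$$\frac13\sum_xN_{j+k}(Z_x)\leq N_{j+k}(X(w,y))\leq\sum_xN_{j+k}(Z_x).$$
Two points of one strip are more than $n^{-j-k}$ apart exactly when their projections are. Moreover, $\pi(Z_x)$ is a translate of $m^{-j-h(j)}Y_x$, where $Y_x=\bigcup_{v'\in T(t(w),x,y)}\pi(X_{v'})$. So \eqref{height} gives $N_{k-1}(Y_x)\leq N_{j+k}(Z_x)\leq N_k(Y_x)$. Applying \eqref{box} to the finitely many vertices, we obtain
\begin{equation}\label{piece}
N_{j+k}(X(w,y))=n^{o(k)}R_k(t(w),y),
\end{equation}
uniformly in $j$, $w$ and $y$.

Let $U$ be the union of the pieces of those cells $(w',y')$ of level $j$ for which $Q(w',y')$ meets $Q(w,y)$. A piece is determined by its approximate square and the vertex $t(w')$, so at most $9\#V$ distinct pieces occur. The two approximate squares meet exactly when the rectangles of $w'$ and $w$ meet and $I_{y'}+q_{w'}-q_w$ meets $I_y$. Therefore \eqref{piece} gives, again uniformly,
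$$N_{j+k}(U)=n^{o(k)}M_k(P(w),y).$$
By \eqref{height}, disjoint approximate squares of level $j$ are more than $n^{-j-1}$ apart, and $U\subseteq B(z,2n^{-j})$. Hence $B_{j+1}(z)\subseteq U\subseteq B_{j-1}(z)$, and the lemma follows.
\end{proof}

With $(w,y)$ ranging over the cells of level $j$, put
$$\overline M_k=\limsup_{j\to\infty}\max_{(w,y)}M_k(P(w),y),\qquad \underline M_k=\liminf_{j\to\infty}\min_{(w,y)}M_k(P(w),y).$$
For fixed $k$, Lemma \ref{count} applies to all large $j$. Every piece contains a point of $X$ and every point of $X$ lies in a piece, so
$$c_k^{-1}a_{k-1}\leq\overline M_k\leq c_ka_{k+1},\qquad c_k^{-1}b_{k-1}\leq\underline M_k\leq c_kb_{k+1}.$$
Lemma \ref{ratio} now yields
\begin{equation}\label{both}
\dim_AX=\lim_{k\to\infty}\frac{\log_n\overline M_k}{k},\qquad \dim_LX=\lim_{k\to\infty}\frac{\log_n\underline M_k}{k}.
\end{equation}

\section{Assouad dimension}\label{assouad}

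\begin{proof}[Proof of Theorem \ref{main} for the Assouad dimension]
By \eqref{both}, it suffices to show that $\alpha_k/\#V\leq\overline M_k\leq\alpha_k$.

If $|w|\geq\#V$, every vertex appearing in $P(w)$ belongs to $\tilde V$. So $\overline M_k\leq\alpha_k$ by \eqref{mono}.

Conversely, take $v\in\tilde V$ and $y\in\Sigma_Y^k$ with $R_k(v,y)=\alpha_k$. By the pigeonhole principle, some vertex $v'$ satisfies
$$n^{k\lambda_{v'}}\cdot\#\{x\in\Sigma_X^k:v'\in T(v,x,y)\}\geq\alpha_k/\#V.$$
Let $h(j)>k$. By \eqref{lambda} there is a path $u$ of length $h(j)-k$ from $v'$ with $\lambda_{t(u)}=\lambda_{v'}$, and then $R_k(v,yy_u)\geq\alpha_k/\#V$. Since $v$ is the end of a path containing a cycle, it is the end of some $w\in E^j$. The cell $(w,yy_u)$ has $M_k(P(w),yy_u)\geq\alpha_k/\#V$, as required.
\end{proof}

\section{Lower dimension}\label{lower}

\begin{proof}[Proof of Theorem \ref{main} for the lower dimension]
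By \eqref{both}, it suffices to show that $\underline M_k=\beta_k^*$.

All sufficiently long paths have their types in $\mathcal T$, so $\underline M_k\geq\beta_k^*$.

Conversely, let $(v,P)\in\mathcal T$ and $y$ attain the minimum defining $\beta_k^*$. For infinitely many $j$, there is $w\in E^j$ of type $(v,P)$ and $h(j)\geq|y|$. Prolong $y$ to a word $\tilde y$ such that $(w,\tilde y)$ is a cell. Truncating words to length $|y|$ enlarges their intervals and, by \eqref{mono}, does not decrease their weights. Hence $M_k(P,\tilde y)\leq M_k(P,y)=\beta_k^*$, and so $\underline M_k\leq\beta_k^*$.
\end{proof}

\section{Comparison between $\beta$ and $\beta^*$}\label{comparison}

Throughout this section all $\lambda_v$ are positive, so $R_k^+=R_k$. Let $K$ be the middle-third Cantor set. The two examples are checked directly, without Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{compare}\textup{(i)}]
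Take $n=3$, $m=2$, $V=\{v_1,v_2\}$, and one edge for each label in the following list:
$$\begin{array}{ll}
v_1\to v_1:\ (0,0),(2,0),(0,1),(1,1),(2,1);\quad & v_1\to v_2:\ (1,0);\\[2pt]
v_2\to v_1:\ (0,1),(1,1),(2,1); & v_2\to v_2:\ (0,0).
\end{array}$$
The graph is irreducible and ROSC holds. Since $X_{v_1}\supseteq K\times[0,1]$, we have $\lambda_{v_1}=\lambda_{v_2}=1$, and every row has weight $R_k\geq3^k$. If $w$ ends with the edge labelled $(1,0)$, then $t([w])=\{v_2\}$. Also $R_k(v_2,0^k)=3^k$. Thus $\beta_k=3^k$ and $\log\beta/\log n=1$. The set $X_{v_2}$ contains $\{\frac13\}\times[\frac12,1]$, so the row $(v_2,0^k)$ has the same weight when open rectangles are used as in Remark \ref{open}, and $\beta\leq3$ in that case too.

We claim that for every $w\in E^j$ there is $w'\in E^j$ ending at $v_1$ whose rectangle is either that of $w$ or its left neighbour. If $t(w)=v_1$, take $w'=w$. If $w$ consists of loops at $v_2$, use the loops at $v_1$ with the same label. Otherwise the labels of $w$ end with $(1,0)(0,0)^l$ for some $l\geq0$, and we replace these edges by the loops at $v_1$ labelled $(0,0)(2,0)^l$. This proves the claim.

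Any $z\in X$ lies in the rectangle of some $w\in E^j$, and $X$ contains $\psi_{w'}(K\times[0,1])$. So, for every $j\geq1$, the set $X\cap B(z,2\cdot3^{-j})$ contains a translate of $3^{-j}(K\times[0,1])$. Consequently $\dim_LX\geq1+\log_32>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}\textup{(ii)}]
Take $n=4$, $m=3$ and $V=\{v_1,v_2\}$. Give $v_1$ eight loops, with the labels in $\Sigma_X\times\{0,2\}$. Give $v_2$ a loop labelled $(1,0)$ and an edge to $v_1$ labelled $(1,1)$. Then ROSC holds and $X_{v_1}=[0,1]\times K$. Each vertex has $2^k$ rows of length $k$, so $\lambda_{v_1}=\lambda_{v_2}=\lambda:=\log_32$. Every set $t([w])$ contains $v_1$, and every row $(v_1,y)$ has the largest possible weight $R_k=4^{k(1+\lambda)}$. Hence $\log\beta/\log n=1+\lambda$.

The interval $(3^{-j},2\cdot3^{-j})$ is a gap of $K$. The part of $X$ at these heights therefore lies in $\psi_w(X_{v_1})$, where $w$ is the path labelled $(1,0)^{j-1}(1,1)$. This set is the product of an interval of length $r=4^{-j}$ with $3^{-j}(1+K)$. Take a point $z$ of it at height $4\cdot3^{-j-1}$, and let $R=3^{-j-2}$. Then $X\cap B(z,R)$ is covered by $O((R/r)^\lambda)$ squares of side $r$. Since $R/r\to\infty$, we get $\dim_LX\leq\lambda$.
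\end{proof}

\begin{remark}
The examples locate two separate problems in \cite[Section 4]{QWW}. The upper bound there exhibits an approximate square containing little of $X$, but such a square need not contain a ball of comparable size centred in $X$. A similar boundary effect for microsets is discussed in \cite[Subsection 2.2]{FHKY}. The lower bound uses the vertex of $t([w])$ that attains the maximum in $\beta_k$, but that vertex may contribute nothing at the height under consideration.
\end{remark}

\begin{proof}[Proof of Theorem \ref{compare}\textup{(iii)}]
By \eqref{lambda} all $\lambda_v$ equal $\lambda$, so
$$R_k(v,y)=n^{k\lambda}\cdot\#\{x\in\Sigma_X^k:T(v,x,y)\neq\emptyset\}.$$
Let $\mu_k$ be the least positive value of $R_k$. Then $n^{k\lambda}\leq\mu_k\leq\min\{\beta_k,\beta_k^*\}$.

Call a path $w$ \emph{minimal} if $\#t([w])$ is as small as possible; this is the usual device of synchronizing words. By ROSC, $\#t([wu])$ is at most the number of vertices of $t([w])$ from which the labels of $u$ can be read. It follows that prolongations of a minimal path $w$ are minimal, and that the same label words can be read from all vertices of $t([w])$. In particular, $R_k(v,\cdot)$ is the same function for all $v\in t([w])$. By irreducibility, every vertex is the end of arbitrarily long minimal paths. Hence $\beta_k=\mu_k$, and $n^\lambda\leq\beta\leq\beta^*$.

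Suppose now that $\beta>n^\lambda$, and fix $d$ with $\mu_d\geq3n^{d\lambda}$. Given $k$, choose a row $(v,y^0y^1)$ with $|y^0|=d$, $|y^1|\geq k$ and $R_{k+d}(v,y^0y^1)=\mu_{k+d}$. Since $\lambda>0$, it can be prolonged to a row $(v,y^0y^1y^2)$ with $I_{y^2}\subset(0,1)$. By the choice of $d$, there is $u\in E^d$ starting at $v$ such that $y_u=y^0$, $x_u\notin\{0^d,(n-1)^d\}$ and $(t(u),y^1y^2)$ is a row. Let $w$ be a minimal path ending at $v$, so long that the type of $wu$ is in $\mathcal T$.

Consider a term $R_k(v',y')$ in the maximum defining $M_k(P(wu),y^1y^2)$. Because $I_{y^2}\subset(0,1)$, its offset $\delta$ is $0$ and $y'$ begins with $y^1$. Because $x_u\notin\{0^d,(n-1)^d\}$, the horizontal neighbours of the rectangle of $wu$ lie in the rectangle of $w$. Thus $v'$ is reached from some $v''\in t([w])$ by a path $u'$ with $y_{u'}=y^0$, and
$$R_k(v',y')\leq R_k(v',y^1)\leq R_{k+d}(v'',y^0y^1)=\mu_{k+d}.$$
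Therefore $\beta_k^*\leq\beta_{k+d}$ for all $k$, which gives $\beta^*\leq\beta$.
\end{proof}

\end{document}
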